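\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools,mathrsfs,stmaryrd,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notation*}{Notation}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\Dir}{\mathscr D_N}
\newcommand{\fh}{\mathfrak h}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[The Arrhenius Law for Power-Law Attraction]{The Arrhenius Law at Fixed Temperature for Lattice Systems with Power-Law Attraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exact exponential growth rate of the mixing time of Glauber dynamics for a general class of lattice systems, in every dimension and at every fixed temperature. The interaction is an arbitrary reflection-symmetric finite-range term plus an attraction decaying like $|x|^{-d-s}$, $0<s<1$. No mean-field or Kac limit is taken, and nothing is assumed about the phase diagram. On the torus of side $N$, the mixing time is $\exp\{(D+o(1))N^{d-s}\}$, where $D$ depends on the finite-range term only through the values of the order parameter in the pure phases. For a scalar order parameter, $D=\frac\beta2\Delta^2\Gamma$, where $\Delta$ is the largest gap between these values and $\Gamma$ is a min-max fractional perimeter. For the long-range Potts model with magnetization $\theta>0$, outside a countable set of temperatures, we obtain $D=\beta\theta^2\Gamma$ and the full limit of the distance to equilibrium, which excludes cutoff. The main ingredient is a large deviation principle at speed $N^{d-s}$, with an explicit rate function, valid for the whole class.
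\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Results}

\begin{notation*}
The following conventions hold throughout.
\begin{itemize}
\item $\llbracket a,b\rrbracket:=[a,b]\cap\Z$, $a\wedge b:=\min\{a,b\}$, $[a]_+:=\max\{a,0\}$, and $\mu(f;A):=\mu(f\one_A)$.
\item $\T:=(\R/\Z)^d$ and $\Lambda_N:=\llbracket0,N-1\rrbracket^d$. Functions and sets on a torus are identified with their periodic lifts.
\item A \emph{box} is a product of intervals of $\Z$. We identify it with the union of the unit cubes $x+[0,1)^d$ over its sites.
\item The constants $c,C>0$ may change from line to line. They depend only on the model, including its temperature and jump rates, unless a subscript indicates otherwise.
\end{itemize}
\end{notation*}

\subsection{Mixing Time}
Consider an irreducible continuous-time Markov chain on a finite set, with semigroup $(P_t)$ and reversible measure $\mu$. Its $\delta$-mixing time is
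\[
T^{\rm mix}_\delta:=\inf\{t\ge0:\mathsf d(t)\le\delta\},\qquad \mathsf d(t):=\max_\sigma d_{\rm TV}(P_t(\sigma,\cdot),\mu).
\]
Let $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of minus the generator, and let $T^{\rm rel}:=1/\lambda_1$. Then (see \cite[Chapter 20]{LPW17})
\begin{equation}\label{eq:rel-mix}
T^{\rm rel}\log\frac1{2\delta}\le T^{\rm mix}_\delta\le T^{\rm rel}\log\frac1{\delta\min_\sigma\mu(\sigma)}.
\end{equation}

\subsection{Lattice Systems with Power-Law Attraction}
Fix $d\ge1$ and $s\in(0,1)$, and put
\[
J(x):=|x|^{-d-s},\qquad v_N:=N^{d-s}.
\]
Let $S$ be a finite set with at least two elements, and let $\varphi:S\to\R^k$ be any map, called the \emph{order parameter}. Let $U:S^{\Z^d}\to\R$ be any function of finitely many spins that is invariant under the $d$ reflections $x_i\mapsto-x_i$. The energy per site is
\[
\fh(\sigma):=U(\sigma)+\frac14\sum_{y\ne0}J(y)|\varphi(\sigma_y)-\varphi(\sigma_0)|^2 .
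\]
On $\Omega_N:=S^{(\Z/N\Z)^d}$, the Hamiltonian and the Gibbs measure at inverse temperature $\beta>0$ are
\[
H_N(\sigma):=\sum_{x\in\Lambda_N}\fh(\tau_x\sigma),\qquad \mu_N(\sigma):=\frac1{Z_N}e^{-\beta H_N(\sigma)},
\]
where $\tau_x$ is the shift by $x$. The term $U$ may contain fields, frustrated couplings and many-body interactions of any strength.

The \emph{long-range Potts model} is the case $S=\llbracket1,q\rrbracket$, $U=0$ and $\varphi(j)=\mathfrak e_j$, the $j$-th unit vector of $\R^q$. Each pair $\{x,y\}$ with different colors then costs $J(x-y)$. For $q=2$ and $d=1$, this is Dyson's model \cite{Dys69}.

\subsection{Pure Phases and Profiles}
Let $\mathfrak s(\nu)$ be the specific entropy of a translation-invariant probability measure $\nu$ on $S^{\Z^d}$. The pressure is
\[
p=p(\beta):=\max_\nu\{\mathfrak s(\nu)-\beta\nu(\fh)\}.
\]
Maximizers are called \emph{equilibrium states}, and ergodic maximizers are called \emph{pure phases}. Define the nonempty compact set
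\[
\cM:=\text{closure of }\{\nu(\varphi(\sigma_0)):\nu\text{ is a pure phase}\}\subset\R^k .
\]
Its \emph{gap} $\Delta$ is the supremum of $\dist(\cM_1,\cM_2)$ over all partitions of $\cM$ into two nonempty sets, with $\Delta:=0$ if $\cM$ is a point.

Let $\cX$ be the set of measurable maps from $\T$ to the convex hull of $\varphi(S)$, with the weak topology of $L^2$. This space is compact. It is metrized by
\[
\|u\|_*^2:=\sum_{n\in\Z^d}\frac{|\hat u(n)|^2}{1+|n|^2}\le\|u\|_2^2 .
\]
The \emph{profile} of $\sigma\in\Omega_N$ is the element $\Pi_N\sigma(z):=\varphi(\sigma_{\lfloor Nz\rfloor})$ of $\cX$. We regard a set $\cN\subset\cX$ also as the event $\{\Pi_N\sigma\in\cN\}$.

\subsection{Energy Landscape}
For $u\in\cX$, let
\begin{equation}\label{eq:E}
\cE(u):=\frac14\int_{\T}\int_{\R^d}J(x-y)|u(x)-u(y)|^2\,dy\,dx=c_*\sum_{n\in\Z^d}|2\pi n|^s|\hat u(n)|^2,
\end{equation}
where $c_*:=\frac12\int(1-\cos y_1)J(y)\,dy$. Define
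\[
I(u):=\begin{cases}\beta\,\cE(u)&\text{if }u(z)\in\cM\text{ for almost every }z,\\ \infty&\text{otherwise.}\end{cases}
\]
By \eqref{eq:E}, the sublevel sets of $I$ are compact in the norm of $L^2$. The zeros of $I$ are the constants $a\in\cM$.

An \emph{$\epsilon$-chain} is a finite sequence $(u_i)$ in $\cX$ with $\|u_{i+1}-u_i\|_2\le\epsilon$. The communication height is
\[
\Phi(u,w):=\sup_{\epsilon>0}\ \inf\Big\{\max_iI(u_i):(u_i)\text{ is an $\epsilon$-chain from $u$ to $w$}\Big\}.
\]
The largest depth of a well relative to $a_1,\dots,a_m\in\cM$ is
\[
D(a_1,\dots,a_m):=\sup_{u:\,I(u)<\infty}\Big\{\min_j\Phi(u,a_j)-I(u)\Big\}.
\]

The fractional perimeter \cite{CRS10} of $A\subset\T$ is $P(A):=\int_A\int_{A^c}J(x-y)\,dy\,dx$, where $x$ runs over one period and $y$ over $\R^d$. Thus $\cE(a\one_A+b\one_{A^c})=\frac12|a-b|^2P(A)$. Define
\[
\Gamma=\Gamma(d,s):=\sup_{\epsilon>0}\ \inf\Big\{\max_iP(A_i):A_0=\varnothing,\ A_n=\T,\ |A_i\triangle A_{i+1}|\le\epsilon\Big\}.
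\]
We have $\Gamma<\infty$, by using slabs. We have $\Gamma>0$, since the periodization of $J$ is bounded below. If $d=1$, arcs minimize $P$ at given length \cite{BT76}, and $t\mapsto P([0,t])$ is concave and symmetric about $\frac12$. Hence $\Gamma=P([0,\frac12])$. Formula \eqref{eq:E} and the functional equation of the Riemann zeta function give
\[
\Gamma(1,s)=\frac{2\,(4-2^s)\,|\zeta(s-1)|}{s(1-s)}.
\]

\subsection{Glauber Dynamics}
Let $\sigma^{x,j}$ be the configuration $\sigma$ with the spin at $x$ replaced by $j$. By \emph{Glauber dynamics} we mean any $\mu_N$-reversible chain whose jumps are $\sigma\to\sigma^{x,j}$, with all rates in a fixed compact subset of $(0,\infty)$. This includes the heat-bath rates, the Metropolis rates, and the square-root rates of \cite{KL26}. We write $\Dir$ for the Dirichlet form.

\subsection{Main Results}

\begin{thm}[Arrhenius Law]\label{thm:main}
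Let $d\ge1$, $s\in(0,1)$ and $\beta>0$, and let $S,\varphi,U$ be as above.
\begin{enumerate}
\item The number $D:=D(a)$ is finite and does not depend on $a\in\cM$. For every $\delta\in(0,\frac12)$,
\[
\lim_{N\to\infty}\frac{\log T^{\rm mix}_\delta}{N^{d-s}}=\lim_{N\to\infty}\frac{\log T^{\rm rel}}{N^{d-s}}=D .
\]
\item We have $D\ge\frac\beta2\Delta^2\Gamma$. Equality holds if $k=1$. It also holds if, for some $q\ge2$ and some compact $\Theta\subset[0,1]$,
\begin{equation}\label{eq:star}
\cM=\{\mathbf e+t(\mathfrak e_j-\mathbf e):t\in\Theta,\ j\in\llbracket1,q\rrbracket\},\qquad\mathbf e:=(\tfrac1q,\dots,\tfrac1q).
\end{equation}
\end{enumerate}
\end{thm}

For example, take a lattice gas, with $S=\{0,1\}$, $\varphi(j)=j$ and any $U$. If its pure phases have exactly two densities $\rho_-<\rho_+$, then $D=\frac\beta2(\rho_+-\rho_-)^2\Gamma$.

For the Potts model, let $\nu^j$ be the infinite-volume Gibbs state with boundary color $j$. The spontaneous magnetization $\theta=\theta(\beta)$ is defined by
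\[
\nu^j(\varphi(\sigma_0))=\mathbf e+\theta(\mathfrak e_j-\mathbf e)=:\mathbf u_j .
\]
It is positive for large $\beta$, also when $d=1$ \cite{Dys69,ACCN88}.

\begin{thm}[Potts Model]\label{thm:potts}
Consider the long-range Potts model with $q\ge2$, with jump rates invariant under permutations of the colors. Suppose that $\theta(\beta)>0$ and that $p$ is differentiable at $\beta$. Then, for every $\delta\in(0,1-\frac1q)$,
\[
\lim_{N\to\infty}\frac{\log T^{\rm rel}}{N^{d-s}}=\beta\,\theta(\beta)^2\,\Gamma(d,s)
\qquad\text{and}\qquad
\lim_{N\to\infty}\frac{T^{\rm mix}_\delta}{T^{\rm rel}}=\log\frac{q-1}{q\delta}.
\]
In particular, there is no cutoff.
\end{thm}

The second limit is the $\delta$-mixing time of the chain on $\llbracket1,q\rrbracket$ with all jump rates equal to $1/q$. Since $p$ is convex, differentiability fails for at most countably many $\beta$. For $q=2$ it never fails \cite{Rao20}.

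Both theorems rest on the following description of phase coexistence.

\begin{thm}[Large Deviations]\label{thm:ldp}
Under the hypotheses of Theorem \ref{thm:main}, the law of $\Pi_N\sigma$ under $\mu_N$ satisfies the large deviation principle on $\cX$ with speed $N^{d-s}$ and rate function $I$.
\end{thm}

\begin{rem}
Theorem \ref{thm:main} also applies at first-order transitions, which occur in Potts models with suitable power-law interactions \cite{BCC06}. If the pure phases are the $q$ ordered ones and a disordered one, then \eqref{eq:star} holds with $\Theta=\{0,\theta\}$, and $D=\frac{q-1}{2q}\beta\theta^2\Gamma$. The disordered phase thus lowers the barrier by more than half.
\end{rem}

\subsection{History and Discussions}

\subsubsection*{Mean-Field Models}
Cuff et al.\ \cite{CDLLPS12} located the onset of slow mixing in the Curie--Weiss--Potts model. Kim and Lee \cite{KL26} showed that, at low temperatures, the mixing time is asymptotic to an Eyring--Kramers time-scale multiplied by the mixing time of a finite limit chain. Their work is our starting point. It uses the explicit free energy of the empirical magnetization. An explicit free energy is also available when the interaction is weak and its range is proportional to the size of the system \cite{Com87}.

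\subsubsection*{Lattice Models at Fixed Temperature}
For a fixed summable interaction, most precise results on metastability concern the limit $\beta\to\infty$; see \cite{BdH15}. At fixed $\beta$, the barrier is a free energy, and computing it requires control of interfaces between phases. The classical exact exponents are those of the planar nearest-neighbor Ising model \cite{Mar94,CGMS96,SS98}. For nearest-neighbor Potts models, the order of the exponent was found in several regimes in \cite{BCT12,GL18}. The corresponding static theory \cite{Bod99,CP01} relies on correlation inequalities and on the random-cluster representation.

\subsubsection*{Power-Law Interactions}
For long-range Ising chains, nucleation was studied as $\beta\to\infty$ in \cite{EKRS19}; see also \cite{BPD26}. The static result closest to ours is that of Cassandro, Merola and Picco \cite{CMP17}. They proved phase separation for Dyson's model at sufficiently low temperature, for a restricted range of $s$, by contour expansions. The fractional perimeter is known to describe ground states \cite{CDV17} and minimizers of nonlocal double-well functionals \cite{SV12}. We know of no earlier determination of the mixing exponent at fixed temperature for these models, even for Dyson's.

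Our results have two limitations. Unlike \cite{KL26}, we do not identify the subexponential prefactor of $T^{\rm rel}$. Also, the method needs $s<1$.

\subsubsection*{Idea of Proof}
Cutting the system along a surface of area $r^{d-1}$ changes the finite-range energy by $O(r^{d-1})$. This is much less than the scale $r^{d-s}$ of the attraction, so $U$ never has to be analyzed. The proof has three steps.
\begin{itemize}
\item We cut the torus into boxes and let each box interact only with its own mirror images. A tiling argument shows that the pressure of such a box exceeds $p$ by at most a small error.
\item By Neumann bracketing, the cutting lowers the attractive energy, and it removes almost all the energy of the long waves. This gives an infrared bound (Proposition \ref{prop:IR}). At macroscopic scales, the bound yields the cost $\beta\cE$. Summed over all smaller scales, it forces the profile to take values in $\cM$.
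\item Small macroscopic boxes equilibrate in time $e^{\eta v_N}$ with $\eta$ small. This reduces the low-lying spectrum to the geometry of $I$.
\end{itemize}
Infrared bounds go back to \cite{FSS76,FILS78}, where the whole interaction must be reflection positive. Here $U$ need only be symmetric, at the price of an error term. Reflections of blocks were used for ground-state energies in \cite{GLL06}. The relation between spectral gaps and depths of wells is classical for finite landscapes \cite{HS88}.

\subsubsection*{Organization of the Article}
Section \ref{sec2} derives eigenvalue bounds from three conditions. Section \ref{sec3} deduces Theorems \ref{thm:main} and \ref{thm:potts} from them. Sections \ref{sec4} and \ref{sec5} verify the conditions. Appendix \ref{appA} computes the depths, and Appendix \ref{appB} collects facts on equilibrium states.

\section{General Strategy: From Large Deviations to Eigenvalues}\label{sec2}

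As in \cite{KL26}, we separate local mixing and recurrence from the description of the transitions. Here the first two take the form of functional inequalities.
\begin{itemize}
\item \textbf{[$\mathfrak L$: Large Deviations]} The conclusion of Theorem \ref{thm:ldp} holds.
\item \textbf{[$\mathfrak M$: Local Mixing]} For every $u\in\cX$ and $\eta>0$, there is an open set $\cN\ni u$ such that, for all large $N$ and all $f$,
\[
\inf_{t\in\R}\mu_N\big((f-t)^2;\cN\big)\le e^{\eta v_N}\Dir(f).
\]
\item \textbf{[$\mathfrak{Rec}$: Recurrence]} For every $\eta>0$, there is $L<\infty$ such that, for every open $\mathcal O\supset\{I\le L\}$, all large $N$ and all $f$,
\[
\mu_N(f^2)\le2\mu_N(f^2;\mathcal O)+e^{\eta v_N}\Dir(f).
\]
\end{itemize}
The inequality in $\mathfrak M$ passes to subsets of $\cN$. Condition $\mathfrak{Rec}$ controls the configurations that are too unlikely to be seen by $\mathfrak L$.

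\begin{prop}\label{prop:eig}
Assume $\mathfrak L$, $\mathfrak M$ and $\mathfrak{Rec}$. For all $a_1,\dots,a_m\in\cM$,
\[
\limsup_{N\to\infty}\frac1{v_N}\log\frac1{\lambda_m}\le D(a_1,\dots,a_m).
\]
\end{prop}

\begin{proof}
Write $D_*$ for the right-hand side, which we may assume finite. Fix $\eta>0$, take $L$ from $\mathfrak{Rec}$, and let $\mathcal K:=\{I\le L+D_*+\eta\}$. Every $u\in\mathcal K$ has an open neighborhood $\cN_u$ that satisfies the inequality in $\mathfrak M$ and, by $\mathfrak L$,
\[
\mu_N(\cN_u)\le e^{-(I(u)-\eta)v_N}\qquad\text{for large }N.
\]
Choose a finite set $F_0\subset\{I\le L\}$ whose neighborhoods cover $\{I\le L\}$. Enlarge it to a finite set $F\subset\mathcal K$ that contains $a_1,\dots,a_m$ and whose neighborhoods cover $\mathcal K$.

For $u\in F$, let $f_u$ be the conditional mean of $f$ on $\cN_u$. If $w\in\cN_u\cap\cN_{u'}\cap\mathcal K$, then $\mathfrak M$ and the lower bound in $\mathfrak L$ give, for large $N$,
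\begin{equation}\label{eq:overlap}
(f_u-f_{u'})^2\le\frac{4e^{\eta v_N}\Dir(f)}{\mu_N(\cN_u\cap\cN_{u'})}\le e^{(I(w)+2\eta)v_N}\Dir(f).
\end{equation}

Suppose now that $f_{a_1}=\dots=f_{a_m}=0$, and let $u\in F_0$. Choose a chain from $u$ to some $a_j$ along which $I\le I(u)+D_*+\eta$, with steps smaller than a Lebesgue number of the cover of $\mathcal K$. Consecutive points of the chain lie in a common member of the cover, and the chain does not depend on $N$. Applying \eqref{eq:overlap} at each of its points, we get $f_u^2\le e^{(I(u)+D_*+4\eta)v_N}\Dir(f)$. Hence
\[
\mu_N(f^2;\cN_u)\le e^{\eta v_N}\Dir(f)+f_u^2\,\mu_N(\cN_u)\le e^{(D_*+6\eta)v_N}\Dir(f).
\]
Summing over $F_0$ and using $\mathfrak{Rec}$ gives $\mu_N(f^2)\le e^{(D_*+7\eta)v_N}\Dir(f)$. This holds on a subspace of codimension at most $m$, so the min-max principle completes the proof.
\end{proof}

For the opposite bound, we need valleys. Let $I(u)\le h<\infty$ and $\epsilon>0$. Let $\mathcal C$ be the set of profiles joined to $u$ by an $\epsilon$-chain inside $\{I\le h\}$. Both $\mathcal C$ and $\{I\le h\}\setminus\mathcal C$ are compact in $L^2$, hence in $\cX$. We may therefore choose $\rho>0$ such that their $\|\cdot\|_*$-distance exceeds $3\rho$. Define
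\begin{equation}\label{eq:valley}
\mathcal V:=\{w\in\cX:\dist_*(w,\mathcal C)<\rho\}.
\end{equation}

\begin{lem}\label{lem:valley}
Under $\mathfrak L$, we have $\Dir(\one_{\mathcal V})\le e^{-(h-o(1))v_N}$.
\end{lem}

\begin{proof}
One jump changes the profile by $O(N^{-d/2})$ in $L^2$. For large $N$, a jump out of $\mathcal V$ therefore starts in the closed set $\{\rho/2\le\dist_*(\cdot,\mathcal C)\le\rho\}$, on which $I>h$. The total jump rate is $O(N^d)$, so the claim follows from $\mathfrak L$.
\end{proof}

\section{Metastability and Mixing of the Lattice System}\label{sec3}

Condition $\mathfrak L$ is Theorem \ref{thm:ldp}. The other two conditions are proved in Section \ref{sec5}.

\begin{thm}\label{thm:MR}
Under the hypotheses of Theorem \ref{thm:main}, conditions $\mathfrak M$ and $\mathfrak{Rec}$ hold.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $a\in\cM$. Replacing $u$ by $a$ on a growing slab shows that $\Phi(u,a)\le I(u)+C$. So $D(a)<\infty$, and Proposition \ref{prop:eig} gives $T^{\rm rel}\le e^{(D(a)+o(1))v_N}$.

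If $D(a)=0$, the matching bound follows from $\lambda_1\le CN^d$. Otherwise, take $u$ and $h$ with $I(u)\le h<\Phi(u,a)$. Take $\epsilon$ so small that $a\notin\mathcal C$. The valley \eqref{eq:valley} is a neighborhood of $u$, and its complement is a neighborhood of $a$. By $\mathfrak L$ and Lemma \ref{lem:valley},
\[
T^{\rm rel}\ge\frac{\mu_N(\mathcal V)\mu_N(\mathcal V^c)}{\Dir(\one_{\mathcal V})}\ge e^{(h-I(u)-o(1))v_N}.
\]
Optimizing over $u$ and $h$, we obtain $v_N^{-1}\log T^{\rm rel}\to D(a)$. In particular, $D(a)$ does not depend on $a$. Since $\min\mu_N\ge e^{-CN^d}$, part (1) follows from \eqref{eq:rel-mix}. Part (2) is Lemma \ref{lem:depth}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:potts}]
By Lemma \ref{lem:phases}, $\cM=\{\mathbf u_1,\dots,\mathbf u_q\}$. Thus $\Delta^2=2\theta^2$ and $D=\beta\theta^2\Gamma$, which gives the first limit.

\emph{The low-lying spectrum.} By Lemma \ref{lem:strict}, we can fix $h$ with $D':=D(\mathbf u_1,\dots,\mathbf u_q)<h<D$. By \eqref{eq:Phi-lower}, $\Phi(\mathbf u_i,\mathbf u_j)\ge D$ for $i\ne j$. For small $\epsilon$ and $\rho$, the valleys $\mathcal V_j$ of $\mathbf u_j$ at height $h$ are therefore disjoint. They are permuted along with the colors, and their union is a neighborhood of $\{I=0\}$. Hence $\mu_N(\mathcal V_j)\to1/q$. Lemma \ref{lem:valley}, the min-max principle and Proposition \ref{prop:eig} give
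\[
\lambda_{q-1}\le e^{-(h-o(1))v_N},\qquad\lambda_q\ge e^{-(D'+o(1))v_N}.
\]

Let $\mathsf P$ be the spectral projection for $\lambda_0,\dots,\lambda_{q-1}$, and let $g_j:=\mathsf P\one_{\mathcal V_j}$. In $L^2(\mu_N)$,
\[
\|g_j-\one_{\mathcal V_j}\|^2\le\Dir(\one_{\mathcal V_j})/\lambda_q\longrightarrow0 .
\]
For large $N$, the $g_j$ thus form a basis of the range of $\mathsf P$, and the symmetric group permutes this basis. The mean-zero part of the range is then an irreducible representation. Hence $\lambda_1=\dots=\lambda_{q-1}$.

\emph{The distance to equilibrium.} Let $k_t^\sigma:=P_t(\sigma,\cdot)/\mu_N$ and $t_0:=N^{d+1}/\lambda_q$, so that $\lambda_1t_0\to0$. Uniformly in $\sigma$ and $t\ge t_0$,
\[
\|k_t^\sigma-\mathsf Pk_t^\sigma\|\le e^{-\lambda_qt}\mu_N(\sigma)^{-1/2}\longrightarrow0,\qquad
\mathsf Pk_t^\sigma-1=e^{-\lambda_1(t-t_0)}(\mathsf Pk_{t_0}^\sigma-1).
\]
Therefore $\mathsf d(t)=e^{-\lambda_1(t-t_0)}\mathsf d(t_0)+o(1)$ for $t\ge t_0$. It remains to prove that $\mathsf d(t_0)\to1-1/q$.

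Write $\mathsf Pk_{t_0}^\sigma=\sum_jc_jg_j$. Its $L^1$ norm is $1+o(1)$, and is also at least $(1/q-o(1))\sum_j|c_j|$. So the $c_j$ are bounded, and the probability density $k_{t_0}^\sigma$ is within $o(1)$ of $\sum_jc_j\one_{\mathcal V_j}$ in $L^1$. Thus $P_{t_0}(\sigma,\cdot)$ is within $o(1)$ of a mixture of the measures $\mu_N(\cdot\mid\mathcal V_j)$, uniformly in $\sigma$. This gives $\mathsf d(t_0)\le1-1/q+o(1)$.

Conversely, start the chain from $\mu_N(\cdot\mid\mathcal V_1)$. It lies outside $\mathcal V_1$ at time $t_0$ with probability at most $t_0\Dir(\one_{\mathcal V_1})/\mu_N(\mathcal V_1)\to0$. Hence $\mathsf d(t_0)\ge1-1/q-o(1)$.
\end{proof}

\section{Proof of Theorem \ref{thm:ldp}}\label{sec4}

\subsection{Interaction Between Boxes}
Since $s<1$, every box $B$ with sides at most $\ell$ satisfies
\begin{equation}\label{eq:cut}
\sum_{x\in B}\sum_{y\notin B}J(x-y)\le C\sum_{x\in B}\dist(x,\Z^d\setminus B)^{-s}\le C\ell^{d-s}.
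\end{equation}
Given $m\ge1$, divide $[0,1)^d$ into half-open cubes $Q_i$ of side $1/m$. Put $B_i:=\Z^d\cap NQ_i$ and $Q_i^N:=\{z:\lfloor Nz\rfloor\in B_i\}$. Then, in $L^1(\R^{2d})$,
\begin{equation}\label{eq:kernel}
N^{d+s}J(\lfloor Nz\rfloor-\lfloor Nz'\rfloor)\one_{\{z\in Q_i^N,\,z'\notin Q_i^N\}}\longrightarrow J(z-z')\one_{\{z\in Q_i,\,z'\notin Q_i\}}.
\end{equation}
Indeed, the region $|z-z'|\le\delta$ contributes $O(\delta^{1-s})$ as in \eqref{eq:cut}, and dominated convergence applies elsewhere.

An integrable kernel can be approximated in $L^1$ by finite sums of products. Its bilinear form is therefore continuous under weak convergence of uniformly bounded functions. We will use this fact together with \eqref{eq:kernel}.

\subsection{Reflected Boxes}
Let $B$ be a box and $\zeta\in S^B$. Extend $\zeta$ to a configuration $\zeta^\sharp$ on $\Z^d$ by repeated reflection in the faces of $B$, and define
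\[
H_B^\sharp(\zeta):=\sum_{x\in B}\fh(\tau_x\zeta^\sharp).
\]
Fix $\gamma:=\frac{d-s}{2d+2}$ and $\kappa:=\gamma(1-s)$. Then $\gamma d<d-s-\kappa$ and $s+\kappa<1$.

\begin{lem}\label{lem:tiling}
If $r\ge1$ is an integer and all sides of $B$ lie in $[r,2r]$, then
\[
\log\sum_{\zeta\in S^B}e^{-\beta H_B^\sharp(\zeta)}\le p|B|+Cr^{d-s-\kappa}.
\]
\end{lem}

\begin{proof}
Let $\ell:=\lceil r^{1-\gamma}\rceil$. Divide $B$ into boxes with sides in $[\ell,2\ell]$, called cells. The \emph{type} of $\zeta$ records how often each spin value occurs in each cell. There are at most $\exp\{Cr^{\gamma d}\log(2r)\}$ types. It therefore suffices to prove the bound for the sum $Z(\mathcal T)$ over a single type $\mathcal T$.

Let $N$ be a multiple of twice each side of $B$, and tile $(\Z/N\Z)^d$ by mirror images of $B$. Consider the configurations $\sigma$ whose restriction to each tile is the mirror image of some element of $\mathcal T$. Different tiles may use different elements. We claim that
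\begin{equation}\label{eq:tile}
\Big|\sum_{x\in B}\fh(\tau_x\sigma)-H_B^\sharp(\sigma_B)\Big|\le Cr^{d-1}\ell^{1-s}\le Cr^{d-s-\kappa}.
\end{equation}

To see this, put $\sigma':=(\sigma_B)^\sharp$. The term $U$ contributes $O(r^{d-1})$. The attraction contributes, for each $x\in B$,
\[
\frac14\sum_{y\notin B}J(x-y)\big(|\varphi(\sigma_x)-\varphi(\sigma_y)|^2-|\varphi(\sigma_x)-\varphi(\sigma'_y)|^2\big).
\]
If $x$ is at distance $t$ from $\Z^d\setminus B$, this is $O(t^{-s})$. If $t\ge\ell$, it is $O(\ell t^{-1-s})$. Indeed, the bracket sums to zero over each mirror image of a cell, and $J(x-\cdot)$ oscillates there by at most $C\ell|x-y|^{-d-s-1}$. Summing over $x$ proves \eqref{eq:tile}.

Since $\fh$ is reflection invariant, the same estimate holds on every tile. Hence
\[
Z_N\ge\big(Z(\mathcal T)\,e^{-Cr^{d-s-\kappa}}\big)^{N^d/|B|}.
\]
Let $N\to\infty$ and use $N^{-d}\log Z_N\to p$, which is (E3) in Appendix \ref{appB}.
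\end{proof}

\subsection{An Infrared Bound}
Let $b_s$ be the constant such that $\lambda^{s/2}=b_s\int_0^\infty\frac{\lambda}{t+\lambda}t^{s/2-1}dt$ for all $\lambda\ge0$. Define
\[
\chi(y):=b_s\int_0^\infty\Big[\frac1{1+t}-16\pi^2d\,y^2\Big]_+t^{s/2-1}dt,\qquad
\cE_\epsilon(u):=c_*\sum_n\chi(\epsilon|n|)\,|2\pi n|^s|\hat u(n)|^2 .
\]
On $[0,\infty)$, the function $\chi$ is continuous and nonincreasing, with $\chi(0)=1$. It is positive exactly for $y<1/(4\pi\sqrt d)$. So $\cE_\epsilon$ is continuous on $\cX$, and $\cE_\epsilon\uparrow\cE$ as $\epsilon\downarrow0$.

\begin{prop}\label{prop:IR}
For all integers $1\le r\le N$,
\[
\sum_{\sigma\in\Omega_N}\exp\big\{-\beta H_N(\sigma)+\beta v_N\,\cE_{r/N}(\Pi_N\sigma)\big\}\le\exp\big\{pN^d+CN^dr^{-s-\kappa}\big\}.
\]
\end{prop}

\begin{proof}
\emph{Step 1: passing to the continuum.} For $y\in\Z^d\setminus\{0\}$, let
\[
\tilde J(y):=\int_{[0,1)^d}\int_{y+[0,1)^d}J(z-z')\,dz'\,dz .
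\]
This is finite because $s<1$, and $|J(y)-\tilde J(y)|\le C|y|^{-d-s-1}$. Put
\[
V(\sigma):=U(\sigma)+\frac14\sum_{y\ne0}(J-\tilde J)(y)|\varphi(\sigma_y)-\varphi(\sigma_0)|^2,\qquad w_\sigma(z):=\varphi(\sigma_{\lfloor z\rfloor}).
\]
Let $\mathsf A$ be minus the Laplacian on $(\R/N\Z)^d$. Let $\mathsf A_B$ be minus the Neumann Laplacian on $B$. Its eigenfunctions are the cosine modes of the reflected extension. By the computation in \eqref{eq:E}, in the sense of quadratic forms,
\begin{align*}
H_N(\sigma)&=c_*\langle w_\sigma,\mathsf A^{s/2}w_\sigma\rangle+\sum_{x\in\Lambda_N}V(\tau_x\sigma),\\
H_B^\sharp(\zeta)&=c_*\langle w_\zeta,\mathsf A_B^{s/2}w_\zeta\rangle+\sum_{x\in B}V(\tau_x\zeta^\sharp).
\end{align*}

\emph{Step 2: cutting.} Let $\mathcal P$ be a partition of the torus into boxes with sides in $[r,2r]$, and set
\[
\mathcal B_{\mathcal P}(w):=c_*\langle w,\mathsf A^{s/2}w\rangle-c_*\sum_{B\in\mathcal P}\langle w|_B,\mathsf A_B^{s/2}w|_B\rangle .
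\]
Changing spins at distance at least $t$ from the origin changes $V$ by $O(t^{-1-s})$, which is summable in $t$. The sums of $V$ over a box in Step 1 thus differ by $O(r^{d-1})$, and
\[
H_N(\sigma)-\mathcal B_{\mathcal P}(w_\sigma)=\sum_{B\in\mathcal P}H_B^\sharp(\sigma_B)+O(N^d/r).
\]
The sum on the right has no interaction between boxes. Lemma \ref{lem:tiling} gives
\begin{equation}\label{eq:IR1}
\sum_\sigma e^{-\beta H_N(\sigma)+\beta\mathcal B_{\mathcal P}(w_\sigma)}\le\exp\{pN^d+CN^dr^{-s-\kappa}\}.
\end{equation}
Let $\mathcal B$ be the average of $\mathcal B_{\mathcal P+x}$ over $x\in\Lambda_N$. By convexity of the exponential, \eqref{eq:IR1} also holds for $\mathcal B$. It remains to show that $\mathcal B(w_\sigma)\ge v_N\cE_{r/N}(\Pi_N\sigma)$.

\emph{Step 3: Neumann bracketing.} We have
\[
m_t(w):=\langle w,\mathsf A(t+\mathsf A)^{-1}w\rangle=\min_{g\in H^1}\big\{\|w-g\|_2^2+t^{-1}\|\nabla g\|_2^2\big\}.
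\]
The corresponding form $m_t^{\mathcal P}$ for $\bigoplus_B\mathsf A_B$ is the same minimum over functions that are $H^1$ in each box separately. This class contains $H^1$. It also contains the function $w_{\mathcal P}$ that equals the mean of $w$ on each box. Hence $m_t^{\mathcal P}(w)\le m_t(w)\wedge\|w-w_{\mathcal P}\|_2^2$, and
\begin{equation}\label{eq:bracket}
\mathcal B_{\mathcal P}(w)\ge c_*b_s\int_0^\infty\big[m_t(w)-\|w-w_{\mathcal P}\|_2^2\big]_+t^{s/2-1}dt .
\end{equation}

For $n\in\Z^d\cap(-N/2,N/2]^d$, let $\xi:=2\pi n/N$ and $\psi_n(z):=e^{i\xi\cdot\lfloor z\rfloor}$. The frequencies of $\psi_n$ lie in $\xi+2\pi\Z^d$, so they have norm at least $|\xi|$. Thus
\[
m_t(\psi_n)\ge N^d\frac{|\xi|^2}{t+|\xi|^2},\qquad\|\psi_n-(\psi_n)_{\mathcal P}\|_2^2\le4d\,r^2|\xi|^2N^d .
\]
Inserting these bounds in \eqref{eq:bracket} and rescaling $t$ by $|\xi|^2$, we obtain
\[
\mathcal B(\psi_n)\ge c_*v_N|2\pi n|^s\chi(r|n|/N).
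\]
The Hermitian form $\mathcal B$ is invariant under lattice translations, so the $\psi_n$ are orthogonal for it. Write $w_\sigma=\sum_n\alpha_n\psi_n$. Then $\mathcal B(w_\sigma)=\sum_n|\alpha_n|^2\mathcal B(\psi_n)$ and $|\alpha_n|\ge|\widehat{\Pi_N\sigma}(n)|$. Since $\chi(r|n|/N)=0$ for $|n|\ge N/2$, the proof is complete.
\end{proof}

Taking $r=N$ gives
\begin{equation}\label{eq:Zup}
\log Z_N\le pN^d+o(v_N).
\end{equation}

\subsection{The Lower Bound}

\begin{lem}\label{lem:lower}
If $\cN$ is a neighborhood of $u$, then $\liminf_Nv_N^{-1}\log\mu_N(\cN)\ge-I(u)$. Moreover, $\log Z_N=pN^d+o(v_N)$.
\end{lem}

\begin{proof}
\emph{Step functions.} Suppose first that $u=a_i$ on $Q_i$, where $a_i=\nu_i(\varphi(\sigma_0))$ for pure phases $\nu_i$. Let $\sigma^i\sim\nu_i$ be independent. Let $\sigma\in\Omega_N$ equal $\sigma^i$ on $B_i$, and let $\pi_N$ be its law. By (E1), the entropy of $\pi_N$ is at least
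\[
\sum_i|B_i|\,\mathfrak s(\nu_i)=pN^d+\beta\sum_i|B_i|\,\nu_i(\fh).
\]
Up to $O_m(N^{d-1})$, the difference $H_N(\sigma)-\sum_i\sum_{x\in B_i}\fh(\tau_x\sigma^i)$ equals
\begin{equation}\label{eq:excess}
\frac14\sum_i\sum_{x\in B_i}\sum_{y\in\Z^d\setminus B_i}J(x-y)\big(|\varphi(\sigma_x)-\varphi(\sigma_y)|^2-|\varphi(\sigma^i_x)-\varphi(\sigma^i_y)|^2\big).
\end{equation}

By the ergodic theorem, the rescaled fields $\varphi(\sigma^i)$ and $|\varphi(\sigma^i)|^2$ converge weakly, in probability, to constants $a_i$ and $g_i$. Let $g$ be the periodic function equal to $g_i$ on $Q_i$. By \eqref{eq:kernel}, the mean of \eqref{eq:excess} divided by $v_N$ converges to
\[
\frac14\int_\T\int_{\R^d}J(x-y)\big(g(y)-g(x)+2|u(x)|^2-2u(x)\cdot u(y)\big)\,dy\,dx .
\]
This integral converges absolutely. Its antisymmetric part cancels, so it equals $\cE(u)$. The relative entropy therefore satisfies
\[
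0\le\mathrm{Ent}(\pi_N\mid\mu_N)\le\log Z_N-pN^d+(I(u)+o(1))v_N .
\]
For constant $u$, this and \eqref{eq:Zup} prove the claim about $Z_N$. In general, $\pi_N(\cN)\to1$, and the lower bound follows from the entropy inequality
\[
\log\mu_N(\cN)\ge-\frac{\mathrm{Ent}(\pi_N\mid\mu_N)+\log2}{\pi_N(\cN)}.
\]

\emph{General profiles.} Let $I(u)<\infty$. We approximate $u$ by step functions with values in $\cM$; compare \cite{BM15}. Let $u_m:=u(X_i)$ on $Q_i$, where the $X_i$ are independent and uniform in $Q_i$. Then $\mathbb E\|u_m-u\|_2^2\le Cm^{-s}\cE(u)$.

Moreover, $\mathbb E\,\cE(u_m)$ is given by the integral in \eqref{eq:E} with a modified kernel. This kernel is the average of $J$ on each product of two cubes that are distinct modulo $\Z^d$, and is zero on the remaining products. It is at most $CJ$ because $s<1$, and it converges to $J$ almost everywhere. So $\mathbb E\,\cE(u_m)\to\cE(u)$.

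Choose realizations for which $\cE(u_m)+m^{s/2}\|u_m-u\|_2^2$ is at most its mean. Then $u_m\to u$ and $\limsup_m\cE(u_m)\le\cE(u)$. An arbitrarily small change of the finitely many values of $u_m$ makes them means of pure phases. The first case now applies.
\end{proof}

\subsection{The Upper Bound}
Since $\cX$ is compact, the next lemma completes the proof of Theorem \ref{thm:ldp}.

\begin{lem}
If $u\in\cX$ and $L<I(u)$, then some neighborhood $\cN$ of $u$ satisfies $\mu_N(\cN)\le e^{-(L-o(1))v_N}$.
\end{lem}

\begin{proof}
We may assume $L>0$. By Proposition \ref{prop:IR} and Lemma \ref{lem:lower}, uniformly in $r\in\llbracket1,N\rrbracket$,
\begin{equation}\label{eq:tail}
\mu_N\big(\beta\cE_{r/N}(\Pi_N\sigma)>C(N/r)^sr^{-\kappa}+L\big)\le e^{-(L-o(1))v_N}.
\end{equation}

Suppose first that $u$ takes values in $\cM$. Choose $\epsilon\in(0,1)$ and $L'$ with $L<L'<\beta\cE_\epsilon(u)$. Then $\cN:=\{\beta\cE_\epsilon>L'\}$ has the required property, by \eqref{eq:tail} with $r=\lfloor\epsilon N\rfloor$.

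Suppose now that $\alpha:=\|\dist(u,\cM)\|_2>0$. Fix a small $\eta>0$. Let $\mathsf S_M$ be the projection onto the modes $|n|\le M$. Choose $M\ge1$ with $LM^{-s}\le\eta^2$ and $\|\mathsf S_Mu-u\|_2<\eta$. Then
\[
\cN:=\{w:\|\mathsf S_Mw-u\|_2<\eta\}
\]
is a neighborhood of $u$. Below, we write $w:=\Pi_N\sigma$.

\emph{No oscillation at intermediate scales.} Let $\mathcal G$ be the event that the inequality inside \eqref{eq:tail} fails for all dyadic $r\le N$. Then $\mu_N(\mathcal G^c)\le e^{-(L-o(1))v_N}$. Put $y_0:=1/(8\pi\sqrt d)$, so that $\chi(y_0)>0$. On $\mathcal G$,
\[
\sum_{y_0N/(2r)<|n|\le y_0N/r}|\hat w(n)|^2\le C\big(r^{-\kappa}+L(r/N)^s\big).
\]
Both terms sum geometrically over dyadic scales. For every dyadic $r$, we obtain
\begin{equation}\label{eq:shell}
\sum_{M<|n|\le y_0N/r}|\hat w(n)|^2\le C\big(r^{-\kappa}+LM^{-s}\big).
\end{equation}
Let $w^{(r)}(z)$ be the average of $w$ over $z+[0,r^2/N]^d$. The Fourier multiplier of this averaging has modulus at most $1$. It is $O(1/r)$ for $|n|>y_0N/r$, and it tends to $1$ for fixed $n$ and $r$. By \eqref{eq:shell}, for every fixed dyadic $r$ with $r^{-\kappa}\le\eta^2$,
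\begin{equation}\label{eq:twoblock}
\|w^{(r)}-\mathsf S_Mw\|_2\le C\eta+o(1)\qquad\text{on }\mathcal G.
\end{equation}

\emph{Local equilibrium.} Let
\[
F_r(\sigma):=\dist\Big(r^{-2d}\sum_{x\in\Lambda_{r^2}}\varphi(\sigma_x),\ \cM\Big)^2 .
\]
By (E2) and the ergodic theorem, $\nu(F_r)\to0$ as $r\to\infty$ for every equilibrium state $\nu$. The equilibrium states form a compact set. Hence there is a finite set $\mathcal R$ of dyadic integers with $r^{-\kappa}\le\eta^2$ such that the open set $\{\nu:\min_{r\in\mathcal R}\nu(F_r)<\eta^2\}$ contains all of them.

By (E3), the empirical field lies in this open set on an event $\mathcal G'$ with $\mu_N(\mathcal G')\ge1-e^{-c_\eta N^d}$. The value $w^{(r)}(z)$ differs by $O(r^{-2})$ from the lattice average over $\lfloor Nz\rfloor+\Lambda_{r^2}$. So, on $\mathcal G'$, some $r\in\mathcal R$ satisfies $\|\dist(w^{(r)},\cM)\|_2\le C\eta$.

\emph{Conclusion.} On $\cN\cap\mathcal G\cap\mathcal G'$, the last bound and \eqref{eq:twoblock} give $\alpha\le C\eta+o(1)$. If $\eta$ is small, this event is empty for large $N$. Hence $\mu_N(\cN)\le e^{-(L-o(1))v_N}+e^{-c_\eta N^d}$.
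\end{proof}

\section{Proof of Theorem \ref{thm:MR}}\label{sec5}

Let $E_B$ denote conditional expectation under $\mu_N$ given the spins outside $B$. We start with a standard canonical path estimate; compare \cite{Mar94}.

\begin{lem}\label{lem:block}
If $B$ is a box with sides at most $\ell\le N$, then $\mu_N((f-E_Bf)^2)\le e^{C\ell^{d-s}}\Dir(f)$.
\end{lem}

\begin{proof}
Let $\pi$ be the law of the spins in $B$ given those outside. List the sites $x_1,x_2,\dots$ of $B$ lexicographically. Given $\sigma,\sigma'\in S^B$, let $(\zeta_j,\zeta_j')$ be the pair obtained by exchanging their spins on the first $j$ sites. These sites form a union of at most $d$ boxes, and only interactions across its boundary are affected. By \eqref{eq:cut},
\[
\pi(\sigma)\pi(\sigma')\le e^{C\ell^{d-s}}\pi(\zeta_j)\pi(\zeta_j').
\]
The exchange is a bijection on pairs, and $(\zeta_j)$ leads from $\sigma$ to $\sigma'$ by single-site changes. The Cauchy--Schwarz inequality gives
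\[
\mathrm{Var}_\pi f\le|B|\,e^{C\ell^{d-s}}\sum_{x\in B}\sum_{i\in S}\sum_\zeta\pi(\zeta)\big(f(\zeta^{x,i})-f(\zeta)\big)^2 .
\]
Average over the spins outside $B$, and absorb $|B|$ and the rates into the exponential.
\end{proof}

Fix $\eta>0$. By Lemma \ref{lem:block}, we can fix $m$ so large that the boxes $B_i$ of Section \ref{sec4} satisfy, for large $N$,
\begin{equation}\label{eq:blocks}
\sum_i\mu_N\big((f-E_{B_i}f)^2\big)\le e^{\eta v_N/2}\Dir(f).
\end{equation}
Note that multiplication by $\one_{Q_i}$ is weakly continuous, and that $|Q_i\triangle Q_i^N|\to0$.

\begin{proof}[Proof of condition $\mathfrak M$]
Expand the squares in $H_N$. By \eqref{eq:kernel}, uniformly in $\sigma$,
\[
H_N(\sigma)=\sum_iH_{N,i}(\sigma_{B_i})-v_NW(\Pi_N\sigma)+o(v_N)
\]
for some functions $H_{N,i}$, where
\[
W(w):=\sum_{i<j}\int_{Q_i}\int_{Q_j+\Z^d}J(x-y)\,w(x)\cdot w(y)\,dy\,dx
\]
is continuous on $\cX$. Given $u\in\cX$ and $\rho>0$, let
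\[
\mathcal A:=\big\{\sigma:\|(\Pi_N\sigma-u)\one_{Q_i^N}\|_*<\rho\text{ for all }i\big\}.
\]
This event is a product over the boxes. On it, $\|\Pi_N\sigma-u\|_*<m^d\rho$. If $\rho$ is small and $N$ is large, then $\mu_N(\cdot\mid\mathcal A)$ is therefore within a factor $e^{\pm\eta v_N/4}$ of a measure $\pi$ under which the boxes are independent.

The function $E_{B_i}f$ does not depend on $\sigma_{B_i}$. So the Efron--Stein inequality gives $\mathrm{Var}_\pi f\le\sum_i\pi((f-E_{B_i}f)^2)$. Together with \eqref{eq:blocks}, this yields
\[
\inf_t\mu_N\big((f-t)^2;\mathcal A\big)\le e^{\eta v_N/2}\sum_i\mu_N\big((f-E_{B_i}f)^2;\mathcal A\big)\le e^{\eta v_N}\Dir(f).
\]
For large $N$, the event $\mathcal A$ contains $\cN:=\{w:\max_i\|(w-u)\one_{Q_i}\|_*<\rho/2\}$.
\end{proof}

\begin{proof}[Proof of condition $\mathfrak{Rec}$]
By \eqref{eq:cut}, there is $C_0$ such that the law of $\sigma_{B_i}$ given any outside configuration is at most $e^{C_0v_N}$ times its unconditional law. Put $L_0:=C_0+2$, and define the continuous functions
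\[
d_i(w):=\min_{u:\,I(u)\le L_0}\|(w-u)\one_{Q_i}\|_* .
\]
Suppose that all $d_i(w)$ vanish. Then $w$ agrees on each cube with a profile in $\{I\le L_0\}$. The interaction between distinct cubes is bounded, so $I(w)\le m^dL_0+C_m=:L$.

Let $\mathcal O\supset\{I\le L\}$ be open. By compactness, $\{\max_id_i\le2\rho\}\subset\mathcal O$ for some $\rho>0$. Define
\[
\mathcal G_i:=\Big\{\sigma:\min_{u:\,I(u)\le L_0}\|(\Pi_N\sigma-u)\one_{Q_i^N}\|_*\le\rho\Big\},
\]
an event that depends only on $\sigma_{B_i}$. For large $N$, we have $\bigcap_i\mathcal G_i\subset\mathcal O$ and $\mathcal G_i^c\subset\{d_i\ge\rho/2\}$. The last set is closed, and $I>L_0$ on it. By Theorem \ref{thm:ldp}, $\mu_N(\mathcal G_i^c)\le e^{-(C_0+1)v_N}$. Thus $E_{B_i}\one_{\mathcal G_i^c}\le e^{-v_N}$ everywhere, and
\[
\mu_N(f^2;\mathcal G_i^c)\le2\mu_N\big((f-E_{B_i}f)^2\big)+2e^{-v_N}\mu_N(f^2).
\]
Sum over $i$, use \eqref{eq:blocks}, and absorb the last term into $\mu_N(f^2)$. This gives $\mathfrak{Rec}$.
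\end{proof}

\appendix

\section{Energy Landscape of the Rate Function}\label{appA}

\begin{lem}\label{lem:depth}
Part (2) of Theorem \ref{thm:main} holds.
\end{lem}

\begin{proof}
\emph{Lower bound.} Let $\cM=\cM_1\cup\cM_2$ with $\Delta':=\dist(\cM_1,\cM_2)>0$, and let $a\in\cM_1$ and $b\in\cM_2$. Consider an $\epsilon$-chain $(u_i)$ from $b$ to $a$ along which $I$ is finite. The sets $A_i:=\{u_i\in\cM_1\}$ lead from $\varnothing$ to $\T$. They satisfy $|A_i\triangle A_{i+1}|\le(\epsilon/\Delta')^2$ and $\cE(u_i)\ge\frac12\Delta'^2P(A_i)$. Hence
\begin{equation}\label{eq:Phi-lower}
D\ge\Phi(b,a)\ge\frac\beta2\Delta'^2\,\Gamma .
\end{equation}

\emph{The case $k=1$.} Fix $\eta>0$. Choose $\max\cM=t_0\ge\dots\ge t_n=\min\cM$ in $\cM$ with $t_{i-1}-t_i\le\Delta+\eta$. Replace each $t_{i-1}$ by $t_i$ along a nearly optimal sequence of sets in the definition of $\Gamma$. This gives an arbitrarily fine chain $(w_j)$ of $\cM$-valued profiles from $t_0$ to $t_n$, with
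\[
\cE(w_j)\le\tfrac12(\Delta+\eta)^2(\Gamma+\eta).
\]
If $I(u)<\infty$, then $(u\wedge w_j)$ is an equally fine chain from $u$ to $t_n$. An increment of a minimum is bounded by the larger of the two increments. So $\cE(u\wedge w_j)\le\cE(u)+\cE(w_j)$, and $D\le\frac\beta2\Delta^2\Gamma$.

\emph{The case \eqref{eq:star}.} Let $g$ be the gap of $\Theta$, and let $t_*:=\min\Theta$. We have $|\mathfrak e_j-\mathbf e|^2=\frac{q-1}q$, and $(\mathfrak e_i-\mathbf e)\cdot(\mathfrak e_j-\mathbf e)=-\frac1q$ for $i\ne j$. Splitting $\cM$ by the value of $t$, or by the color, shows that
\[
\Delta^2\ge\max\Big\{\frac{q-1}qg^2,\ 2t_*^2\Big\}.
\]

Write $u(z)=\mathbf e+t(z)(\mathfrak e_{j(z)}-\mathbf e)$. First replace $t$ by $t\wedge w_i$, where $(w_i)$ is the scalar chain constructed above for $\Theta$. For two points of different colors, $|u(x)-u(y)|^2$ does not increase. For two points of the same color, it increases by at most $\frac{q-1}q|w_i(x)-w_i(y)|^2$. The energy thus stays below $\cE(u)+\frac{q-1}{2q}(g+\eta)^2(\Gamma+\eta)$. We arrive at a profile $u'$ with $t\equiv t_*$ and $\cE(u')\le\cE(u)$.

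Next, give color $1$ to the sets $A_i$ of a nearly optimal sequence for $\Gamma$. The energy stays below $\cE(u')+t_*^2(\Gamma+\eta)$. Hence $D\le\frac\beta2\Delta^2\Gamma$ again.
\end{proof}

The next lemma says that all other wells of the Potts model are uniformly shallower than the ordered ones.

\begin{lem}\label{lem:strict}
If $\cM=\{\mathbf u_1,\dots,\mathbf u_q\}$ with $\theta>0$, then $D(\mathbf u_1,\dots,\mathbf u_q)<\beta\theta^2\Gamma$.
\end{lem}

\begin{proof}
Let $I(u)<\infty$, and choose $j$ such that $E:=\{u=\mathbf u_j\}$ has measure at least $1/q$. Replacing $u$ by $\mathbf u_j$ on a set $A$ increases $I$ by at most $\beta\theta^2P_E(A)$, where
\[
P_E(A):=\int_{A\setminus E}\int_{A^c\setminus E}J(x-y)\,dy\,dx .
\]
It suffices to find arbitrarily fine sequences of sets from $\varnothing$ to $\T$ with $P_E\le\Gamma-c$, where $c>0$ does not depend on $E$. We use three observations.
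\begin{enumerate}
\item If $\eta\le|A|\le1-\eta$, then $P_E(A)\le P(A)-c\eta$. Indeed, one of $A$ and $A^c$ contains half of $E$, and the periodization of $J$ is bounded below.
\item Some translate of $A$ satisfies $P_E(A+z)\le(1-\frac1q)P(A)$. To see this, drop the restriction $y\notin E$ and average over $z$.
\item For the slabs $\Sigma_t:=\{0\le x_1<t\}$,
\[
P_E(A\cap\Sigma_t)\le P_E(A)+C\int_{A\cap\Sigma_t}\dist(x,\Sigma_t^c)^{-s}dx\le P_E(A)+C|A|^{1-s}.
\]
\end{enumerate}

Fix $\eta\in(0,\frac14)$ with $C(2\eta)^{1-s}\le\Gamma/(2q)$. For $\epsilon<\eta$, take a sequence from $\varnothing$ to $\T$ with steps at most $\epsilon$ and with $P\le\Gamma+\epsilon$. It contains a stretch from a set $A$ to a set $A'$ in which all measures lie in $[\eta,1-\eta]$, with $|A|\le2\eta$ and $|A'|\ge1-2\eta$.

Choose $z$ as in (2), and go from $\varnothing$ to $A+z$ through its intersections with slabs. By (3), $P_E\le(1-\frac1{2q})\Gamma+\epsilon$ along the way. Then translate $A+z$ continuously to $A$, and follow the stretch to $A'$. By (1), $P_E\le\Gamma+\epsilon-c\eta$ on this part. Since $P_E$ is invariant under complementation, we can go from $A'$ to $\T$ in the symmetric way. Letting $\epsilon\to0$ completes the proof.
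\end{proof}

\section{Equilibrium States}\label{appB}

Our interaction is absolutely summable, so $\fh$ is continuous. We use the following standard facts; see \cite[Chapters 14 and 15]{Geo11}.
\begin{itemize}
\item[(E1)] The marginal of a translation-invariant measure $\nu$ on a box $B$ has entropy at least $|B|\,\mathfrak s(\nu)$.
\item[(E2)] The equilibrium states are the translation-invariant Gibbs states. They form a nonempty compact set. Almost every ergodic component of an equilibrium state is a pure phase.
\item[(E3)] We have $N^{-d}\log Z_N\to p$. If $\mathcal O$ is an open set containing all equilibrium states, then the empirical field $R_N:=N^{-d}\sum_{x\in\Lambda_N}\delta_{\tau_x\sigma}$ satisfies $\mu_N(R_N\notin\mathcal O)\le e^{-c_{\mathcal O}N^d}$ for large $N$.
\end{itemize}
Since $H_N=N^dR_N(\fh)$, fact (E3) follows from Varadhan's lemma and the large deviation principle for $R_N$ under the uniform measure, whose rate function is $\log|S|-\mathfrak s$.

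The last lemma is a version of classical results of Lebowitz and Pfister \cite{Leb77,Pfi82}. We include the short proof.

\begin{lem}\label{lem:phases}
For the long-range Potts model, if $p$ is differentiable at $\beta$, then $\cM=\{\mathbf u_1,\dots,\mathbf u_q\}$.
\end{lem}

\begin{proof}
We use the random-cluster representation \cite{ACCN88}, in which $\theta$ is the wired percolation probability. In a finite volume with arbitrary boundary colors, the bonds follow the wired measure conditioned on the event that no path joins two boundary sites of different colors. This event is decreasing. By the FKG inequality, the bonds are dominated by the wired measure. Clusters that avoid the boundary receive independent uniform colors. Hence every Gibbs state $\nu$ satisfies
\begin{equation}\label{eq:dom}
\nu(\sigma_0=j)\ge\frac{1-\theta}q,\qquad\nu(\sigma_x\ne\sigma_y)\ge\nu^1(\sigma_x\ne\sigma_y).
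\end{equation}

Let $\nu$ be a pure phase, with mean $a$. By the first inequality, $a$ lies in the simplex with vertices $\mathbf u_1,\dots,\mathbf u_q$. Since $p$ is differentiable, $\nu(\fh)=-p'(\beta)=\nu^1(\fh)$. As $J>0$, the second inequality in \eqref{eq:dom} is then an equality for all $x,y$.

Let $m_\ell$ be the average of $\varphi(\sigma_x)$ over $\Lambda_\ell$. The ergodic theorem and Jensen's inequality give
\[
|a|^2=\lim_{\ell\to\infty}\nu(|m_\ell|^2)=\lim_{\ell\to\infty}\nu^1(|m_\ell|^2)\ge|\mathbf u_1|^2 .
\]
By strict convexity, $a$ is a vertex. By symmetry, all vertices occur.
\end{proof}

\end{document}
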